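\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\sla}[1]{#1\!\!\!/}
\newcommand{\ac}{\alpha_\chi}
\newcommand{\mx}{m_\chi}
\newcommand{\cms}{\mathrm{cm^3/s}}

\title{\textbf{Gamma Lines without a Coincidence:\\
Thermal Dark Matter and the Decay of a Protected Bound State}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thermal dark matter models that give a bright gamma line without a continuum have needed either a new state nearly degenerate with the dark matter, or new charged particles near the TeV scale. We present a model that needs neither. Dirac dark matter coupled to a light scalar is captured in the halo into a spin-triplet bound state, which charge conjugation forbids from annihilating into scalars. We show that a dimension-six electric dipole operator, however small, makes this state decay to a photon and a scalar about 80\% of the time. Decays to Standard Model particles alone vanish at leading order in this operator, to all orders in the other couplings. The line rate is therefore set by the capture rate. It follows from the relic abundance and does not depend on the mass of the charged particles, which can be far above 100~TeV. For a mass of 130~GeV and equal dark and visible temperatures we find $\langle\sigma v\rangle_{\gamma\gamma}\approx 1.7\times10^{-27}\,\cms$, the size of the former Fermi-LAT excess, with no coupling fitted to it. Colder dark sectors give lines below present limits. The price is a light scalar whose mass is not protected by a symmetry.
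\end{abstract}

\section{Introduction}
\label{sec:intro}

A narrow line in the gamma ray sky at weak-scale energies would be hard to attribute to anything but dark matter (DM). The question of which thermal models can produce one was sharpened in 2012 by reports of a feature at 130~GeV in Fermi-LAT data~\cite{Bringmann,Weniger}. The best-fit cross-section was $1.3\times10^{-27}\,\cms$ for an Einasto profile and $2.3\times10^{-27}\,\cms$ for an NFW profile. The feature did not survive further data~\cite{Fermi15,Foster}, but the difficulty it exposed applies to any bright line that current searches~\cite{Foster,HESS18,HESS26} may find.

The difficulty has two parts. First, neutral DM reaches photons through loops of charged particles. If it can annihilate into those particles, one expects
\beq
\langle\sigma v\rangle_{\rm line}\sim
\left(\frac{\alpha_{\rm em}}{\pi}\right)^2\langle\sigma v\rangle_{\rm charged}\,,
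\eeq
and the resulting continuum exceeds observational limits~\cite{Buchmuller,Cohen}. Second, if the charged particles are made heavy enough to close this channel, the loop decouples. Both the line and the freezeout rate then become too small.

Bai and Shelton~\cite{BS} gave two solutions. One uses a resonance within about a percent of twice the DM mass, together with charged fermions at the TeV scale. The other uses a cascade through a scalar within about a percent of the DM mass (see also~\cite{Ibarra}), together with a hierarchy between two Yukawa couplings. In both, a parameter is adjusted to obtain the line rate. Fan and Reece~\cite{Fan} derived the degeneracy of the cascade from a flavor symmetry. Other models use coannihilation or channels that close after freezeout~\cite{Weiner,TYZ}, $s$-channel mediators~\cite{Jackson,Duerr}, or Sommerfeld enhancement~\cite{Chen}. Every such model known to us falls into one of two classes. Either the line rate is proportional to the square of the coupling to photons, so that the charged particles cannot be heavy, or the spectrum contains a second particle nearly degenerate with the DM.

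In this paper we construct a model outside both classes. The line comes from the sequence
\beq
\chi\bar\chi\to\Upsilon+\phi\,,\qquad \Upsilon\to\gamma+\phi\,,
\label{eq:chain}
\eeq
where $\phi$ is a light scalar that decays invisibly and $\Upsilon$ is the $1^3S_1$ bound state of $\chi\bar\chi$. Weak binding places $\Upsilon$ just below $2\mx$ for any value of $\mx$. A selection rule closes all of its decays within the dark sector. The coupling to photons then controls when $\Upsilon$ decays, and drops out of the number of photons produced.

Our starting point is due to An, Wise and Zhang~\cite{AWZ}. They computed capture by scalar emission (see also~\cite{WZ,OP,BioSht}) and observed that $\Upsilon$ is stable in the renormalizable theory, where it remains part of the DM. What we add is the decay of this state, the selection rule that removes the continuum, and the resulting line prediction. Bound state annihilation has long been considered as an indirect signal~\cite{PR}. For winos its contribution to the hard line is small~\cite{Asadi}, and other studies of lines have focused on the soft photon emitted in the capture~\cite{Mitridate,Mahbubani}.

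Section~\ref{sec:effective} defines the model and shows that direct annihilation cannot give a visible line. We treat the decay of $\Upsilon$ in section~\ref{sec:decay} and its formation in section~\ref{sec:capture}. Section~\ref{sec:freezeout} imposes the relic abundance and examines other constraints, and we conclude in section~\ref{sec:conclusion}.

\section{Effective Operators for DM with a Light Scalar}
\label{sec:effective}

The dark sector contains a Dirac fermion $\chi$, a real scalar $\Phi$ and a massless Goldstone boson $a$, all Standard Model (SM) singlets:
\beq
{\cal L}_D=\bar\chi i\sla\partial\chi-g\,\Phi\bar\chi\chi+\frac12(\partial\Phi)^2-V(\Phi)
+\frac12\left(1+\frac{\Phi^2}{f^2}\right)(\partial a)^2\,.
\label{eq:lag}
\eeq
We write $\Phi=w+\phi$ and define
\beq
\mx=gw\,,\qquad \ac=\frac{g^2}{4\pi}\,,\qquad E_B=\frac{\ac^2\mx}{4}\,,
\eeq
where $E_B$ is the Coulomb binding energy of the ground state. We require $m_\phi<E_B$, so that capture is kinematically open. The only role of $a$ is to let $\phi$ decay invisibly, with width $w^2m_\phi^3/(32\pi f^4)$. We take $f\sim10$~TeV and assume that the Higgs portal coupling is negligible.

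This Lagrangian conserves parity and a dark charge conjugation $C_\chi$, under which $\chi\to\chi^c$ and all other fields are unchanged. It also has a chiral symmetry $\Phi\to-\Phi$, $\chi\to\gamma_5\chi$, which we allow odd terms in $V$ to break softly. This symmetry protects $\mx$ from heavy thresholds and forbids dipole operators of dimension five.

As in Ref.~\cite{BS}, heavy particles connect the dark sector to the SM through hypercharge. Up to dimension six, and after using current conservation, the operators odd under $C_\chi$ are
\beq
i\Phi\bar\chi\sigma^{\mu\nu}\gamma_5\chi\,B_{\mu\nu}\,,\quad
\Phi\bar\chi\sigma^{\mu\nu}\chi\,B_{\mu\nu}\,,\quad
\bar\chi\gamma^\mu\chi\,\partial^\nu B_{\mu\nu}\,,\quad
\bar\chi\gamma^\mu\chi\,\bar\chi\gamma_\mu\gamma_5\chi\,.
\eeq
We take the heavy sector to respect $P'=CP\cdot C_\chi$, which acts as parity on the dark fields and as $CP$ on the SM. Its violation by the CKM phase is negligible here. Only the first operator is even under $P'$, so we are left with
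\beq
{\cal L}_{\rm int}=-\frac{1}{2\Lambda^2}\,T^{\mu\nu}B_{\mu\nu}\,,\qquad
T^{\mu\nu}=i\Phi\,\bar\chi\sigma^{\mu\nu}\gamma_5\chi\,.
\label{eq:dipole}
\eeq
A loop of particles with mass $M$ and order-one Yukawa couplings gives $\Lambda^{-2}\sim g_Y/(16\pi^2M^2)$, or $M\sim0.05\,\Lambda$.

The operator gives $\chi$ an electric dipole moment $d_\chi=c_Ww/\Lambda^2$, where $c_W=\cos\theta_W$. It also mediates direct annihilation. The amplitude derived in section~\ref{sec:widths} yields
\beq
\sigma v(\chi\bar\chi\to\gamma\phi)=\frac{c_W^2\mx^2}{8\pi\Lambda^4}\,S_0\,,\qquad
S_0=\frac{2\pi\zeta}{1-e^{-2\pi\zeta}}\,,\qquad \zeta=\frac{\ac}{v}\,.
\label{eq:direct}
\eeq
For $\mx=130$~GeV and $\ac=0.02$, this reaches the 2012 rate only if $\Lambda\approx4$~TeV, where $d_\chi\approx10^{-18}\,e\,$cm. Xenon experiments already probe $d_\chi\sim10^{-23}\,e\,$cm~\cite{PandaX}. We will instead take $\Lambda\gtrsim3\times10^6$~GeV, which makes Eq.~(\ref{eq:direct}) irrelevant.

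\section{Bound State Decay}
\label{sec:decay}

\subsection{Selection rules}

A $\chi\bar\chi$ pair with orbital angular momentum $L$ and spin $S$ has $C_\chi=(-1)^{L+S}$, while any state made of $\phi$ and $a$ is even. The even ground state $1^1S_0$ annihilates invisibly into four scalars~\cite{AWZ}. The state $\Upsilon$, with $J^P=1^-$, is the lightest odd state and is stable when $\Lambda\to\infty$.

In that limit the two sectors are decoupled. At first order in $\Lambda^{-2}$, the amplitude for decay into a dark state $X_D$ and an SM state $X$ therefore factorizes:
\beq
{\cal M}=-\frac{1}{2\Lambda^2}\,
\langle X_D|T^{\mu\nu}|\Upsilon\rangle\,\langle X|B_{\mu\nu}|0\rangle\,.
\label{eq:factor}
\eeq
Each matrix element is exact within its own sector. This has two consequences.

First, there is no fully invisible decay. If $X$ is the vacuum, the second factor vanishes by Lorentz invariance.

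Second, there is no decay into SM particles alone. Let $X_D$ be the vacuum, and let $\Upsilon$ have momentum $P$ and polarization $\epsilon$. Lorentz invariance allows two structures,
\beq
\langle0|T^{\mu\nu}|\Upsilon\rangle
=A\,(\epsilon^\mu P^\nu-\epsilon^\nu P^\mu)+A'\,\varepsilon^{\mu\nu\rho\sigma}\epsilon_\rho P_\sigma\,.
\eeq
The operator $T^{\mu\nu}$ is a pseudotensor and $\Upsilon$ is a true vector, so parity sets $A=0$. The state $X$ carries momentum $P$, so the remaining term gives
\beq
{\cal M}\propto\epsilon_\rho\,\langle X|\varepsilon^{\mu\nu\rho\sigma}\partial_\sigma B_{\mu\nu}|0\rangle=0
\eeq
by the Bianchi identity.

Hence $\Upsilon\to f\bar f$, $W^+W^-$, $Zh$ and all other purely SM modes vanish at this order in $\Lambda^{-2}$, to all orders in $\ac$ and in the SM couplings. These are the modes through which a dipole normally produces a large continuum. The leading decays that remain are $\Upsilon\to\gamma\phi$ and $\Upsilon\to Z\phi$.

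\subsection{Branching fractions}
\label{sec:widths}

The calculation resembles that of quarkonium decay to a photon and a scalar~\cite{Wilczek}. At leading order in $\ac$, both constituents have momentum $p=P/2$. Let the gauge boson have momentum $k$ and polarization $e$, and define $G=\sla e^{\,*}\sla k\gamma_5$.

There is one contact diagram, from the $\phi$ in $T^{\mu\nu}$. There are also two pole diagrams, in which $\phi$ is emitted from a fermion line. Up to a phase their sum is
\beq
{\cal M}_0=\frac{c_V}{\Lambda^2}\,\bar v\left[G+gw\,
\frac{(\sla p-\sla k+\mx)\,G+G\,(\sla k-\sla p+\mx)}{(p-k)^2-\mx^2}\right]u\,,
\eeq
with $c_\gamma=\cos\theta_W$ and $c_Z=\sin\theta_W$. The Dirac equations $\bar v(\sla p+\mx)=0$ and $(\sla p-\mx)u=0$ reduce the numerator to $G\sla k-\sla kG$. Since $e\cdot k=0$, each of these two products equals $-k^2\sla e^{\,*}\gamma_5$, and the pole diagrams cancel. Only the contact term survives. A dimension-five dipole would thus give no two-body decay at this order, so the factor of $\Phi$ in Eq.~(\ref{eq:dipole}) is essential.

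For a spin triplet at rest, only the $0i$ components of $\bar v\sigma^{\mu\nu}u$ are nonzero, and they have magnitude $2\sqrt2\,\mx|\epsilon^i|$. The $\gamma_5$ exchanges the electric and magnetic fields, which gives
\beq
|{\cal M}_0|=\frac{2\sqrt2\,c_V\mx}{\Lambda^2}\,
\left|\boldsymbol\epsilon\cdot(\mathbf k\times\mathbf e^*)\right|\,.
\eeq
The bound state amplitude is $\psi(0){\cal M}_0/\sqrt{\mx}$, where $|\psi(0)|^2=\ac^3\mx^3/8\pi$. Summing over $e$ and averaging over $\epsilon$ turns the squared triple product into $2|\mathbf k|^2/3$. Multiplying by the phase space factor $|\mathbf k|/(32\pi\mx^2)$, we find
\beq
\Gamma(\Upsilon\to V\phi)=\frac{c_V^2\,|\mathbf k|^3\,|\psi(0)|^2}{6\pi\mx\Lambda^4}
=\frac{c_V^2\ac^3\mx^5}{48\pi^2\Lambda^4}\left(1-\frac{m_V^2}{4\mx^2}\right)^3 .
\label{eq:width}
\eeq
Replacing $|\psi(0)|^2$ by $3S_0/4$ gives Eq.~(\ref{eq:direct}).

The scale $\Lambda$ cancels in the branching fraction,
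\beq
{\rm Br}_\gamma=\left[1+\tan^2\theta_W\left(1-\frac{m_Z^2}{4\mx^2}\right)^3\right]^{-1}.
\label{eq:br}
\eeq
This is $0.83$ at 130~GeV and tends to $0.77$ at large mass. The photon has energy $E_\gamma=\mx(1-\ac^2/8)$, and there is no second line.

The only continuum at this order comes from the $0.2$--$0.3$ $Z$ bosons produced per line photon. Hypercharge couplings imply a similar number in the models of Ref.~\cite{BS}, and it is far below the level excluded in Refs.~\cite{Buchmuller,Cohen}. Photon conversion and the radiation of further scalars are corrections of order $\alpha_{\rm em}/\pi$ and $\ac/\pi$, multiplied by logarithms.

It is useful to see what $P'$ achieves. A magnetic operator with the same coefficient gives the same width into $\gamma\phi$, but it also couples $\Upsilon$ to a single hypercharge boson with strength $2\mx w/\Lambda^2$. The resulting width is $\frac43\alpha_Yw^2|\psi(0)|^2/\Lambda^4$ for each Dirac fermion of unit hypercharge. Neglecting masses, the SM counts as $41/8$ such fermions, so
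\beq
\frac{\Gamma_{\rm SM}}{\Gamma_{\gamma\phi}}=\frac{41\,\alpha_Y}{4c_W^2\ac}\approx6
\qquad\text{for }\ac=0.021\,.
\eeq
The line would then still have a branching fraction above 10\%, independent of $\Lambda$, but a continuum would accompany it.

\section{Bound State Formation}
\label{sec:capture}

We now compute the first step of Eq.~(\ref{eq:chain}). The transition operator is that of Ref.~\cite{AWZ}. We evaluate it keeping the dependence on $v$ and on the mass of the emitted scalar.

The relative motion is governed by $H_0=\hat{\mathbf p}^2/\mx-\ac/r$. This Coulomb approximation holds for $m_\phi\lesssim\mx v/2$~\cite{OP}, which is satisfied in the Milky Way for the parameters used below. Define $\kappa=\ac\mx/2$, $p=\mx v/2$ and $D=\kappa^2+p^2$. The emitted scalar has energy $\omega=D/\mx$ and momentum $k=b\,\omega$, where
\beq
b=\sqrt{1-m_\phi^2/\omega^2}\,.
\eeq

Expanding the energy $[(\mx+g\phi)^2+\hat{\mathbf p}^2]^{1/2}$ shows that each particle couples as $g\phi\,(1-\hat{\mathbf p}^2/2\mx^2)$. The golden rule then gives
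\beq
\sigma v=2\ac k\int\frac{d\Omega_k}{4\pi}\,\left|\langle1s|O|\mathbf p\rangle\right|^2\,,\qquad
O=2\cos\frac{\mathbf k\cdot\mathbf r}{2}-\frac{\hat{\mathbf p}^2}{\mx^2}\,.
\label{eq:golden}
\eeq
Constants and multiples of $H_0$ have no matrix element between orthogonal eigenstates. Since $kr\sim\ac$, at leading order we may replace
\beq
O\to-\frac{k^2r^2}{12}\left[1+2P_2(\hat{\mathbf k}\cdot\hat{\mathbf r})\right]-\frac{\ac}{\mx r}\,.
\label{eq:O}
\eeq

Scalar self-couplings also contribute to the monopole part. A cubic coupling $\rho$ enters at relative order $\rho/(gE_B)$~\cite{OP}. A quartic coupling $\lambda$ enters at relative order $\lambda/g^2$, through the dependence on $r$ of the source $\lambda\int d^3x\,\phi^3$. We assume that both ratios are small. A quartic of one-loop size satisfies this condition.

The wavefunctions are $\psi_{1s}=\sqrt{\kappa^3/\pi}\,e^{-\kappa r}$ and $\psi_{\mathbf p}=\sum_\ell(2\ell+1)i^\ell e^{i\sigma_\ell}R_\ell(r)P_\ell(\hat{\mathbf p}\cdot\hat{\mathbf r})$. Here $\sigma_\ell$ are the Coulomb phases, and
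\beq
R_\ell=\frac{N_\ell\,(2pr)^\ell}{(2\ell+1)!}\,e^{-ipr}\,{}_1F_1(\ell+1+i\zeta;2\ell+2;2ipr)\,,\qquad
N_\ell^2=S_0\prod_{j=1}^\ell(j^2+\zeta^2)\,.
\eeq
The Laplace transform $\int_0^\infty dr\,e^{-sr}r^{c-1}{}_1F_1(h;c;zr)=\Gamma(c)\,s^{h-c}(s-z)^{-h}$ gives
\beq
I_\ell(\beta)\equiv\int_0^\infty dr\,r^{\ell+1}e^{-\beta r}R_\ell
=\frac{N_\ell\,(2p)^\ell\,e^{-2\zeta\arctan(p/\beta)}}{(\beta^2+p^2)^{\ell+1}}\,.
\eeq
Using $\zeta p=\kappa$, we have $I_\ell'/I_\ell=2[\kappa-(\ell+1)\beta]/(\beta^2+p^2)$. In particular $I_0'(\kappa)=0$, as orthogonality requires. The three radial integrals needed for Eq.~(\ref{eq:O}) are
\begin{align}
\int dr\,r\,e^{-\kappa r}R_0&=I_0(\kappa)=\frac{\sqrt{S_0}}{D}\,e^{-2\zeta\,{\rm arccot}\,\zeta}\equiv I\,,\nonumber\\
\int dr\,r^4e^{-\kappa r}R_0&=-I_0'''(\kappa)=-\frac{8\kappa}{D^2}\,I\,,\\
\int dr\,r^4e^{-\kappa r}R_2&=-I_2'(\kappa)=\frac{16\kappa}{D^2}\sqrt{\frac{4+\zeta^2}{1+\zeta^2}}\;I\,.\nonumber
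\end{align}
Since $\kappa k^2/D^2=\ac b^2/2\mx$, the matrix element is
\beq
\langle1s|O|\mathbf p\rangle=4\sqrt{\pi\kappa^3}\,\frac{\ac I}{\mx}
\left[-e^{i\sigma_0}\Big(1-\frac{b^2}{3}\Big)
+\frac43\,e^{i\sigma_2}b^2\sqrt{\frac{4+\zeta^2}{1+\zeta^2}}\,P_2(\hat{\mathbf k}\cdot\hat{\mathbf p})\right].
\eeq
The two terms do not interfere after the angular average, and $P_2^2$ averages to $1/5$. Eq.~(\ref{eq:golden}) becomes
\beq
\sigma v=\frac{16\pi\ac^4}{\mx^2}\,\frac{\zeta^2S_0\,e^{-4\zeta\,{\rm arccot}\,\zeta}}{1+\zeta^2}\;
b\left[\Big(1-\frac{b^2}{3}\Big)^2+\frac{16}{45}\,b^4\,\frac{4+\zeta^2}{1+\zeta^2}\right].
\label{eq:capture}
\eeq

In the halo $\zeta\approx20$, so we may take the limit $\zeta\gg1$:
\beq
\sigma v=\frac{32\pi^2}{e^4}\,\frac{\ac^5}{\mx^2v}\,F(b)\,,\qquad
F(b)=b-\frac23b^3+\frac7{15}b^5\,,
\label{eq:halo}
\eeq
where $e=2.718\ldots$ At $b=1$ the monopole and quadrupole parts are $128\pi^2/9e^4$ and $512\pi^2/45e^4$ in units of $\ac^5/\mx^2v$, in agreement with Ref.~\cite{AWZ}. The dependence on the scalar mass is mild. The function $F$ is monotonic, and falls only from $0.80$ to $0.39$ as $m_\phi$ rises from zero to $0.9E_B$.

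The operator $O$ does not act on spin, so three quarters of the captures produce $\Upsilon$. Excited levels open for $m_\phi\lesssim E_B/4$. Those that are odd under $C_\chi$ can emit scalars but cannot annihilate into them, so they also end in $\Upsilon$. The ground state thus gives the whole line for $E_B/4\lesssim m_\phi<E_B$, and a lower bound on it for lighter scalars.

We assume that $\Upsilon$ decays quickly on galactic timescales. At DM density $\rho_\chi$, the number of line photons emitted per unit volume and time is then $(\rho_\chi/2\mx)^2\,\frac34{\rm Br}_\gamma\langle\sigma v\rangle$. Line searches quote results for self-conjugate DM annihilating into two photons, for which the same quantity is $(\rho_\chi/\mx)^2\langle\sigma v\rangle_{\gamma\gamma}$. The equivalent cross-section is therefore
\beq
\langle\sigma v\rangle_{\gamma\gamma}
=\frac{6\pi^2}{e^4}\,{\rm Br}_\gamma\,F(b)\,\frac{\ac^5}{\mx^2}\left\langle\frac1v\right\rangle .
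\label{eq:line}
\eeq
This contains neither $\Lambda$ nor a small mass difference. If the single-particle velocity distribution is proportional to $e^{-u^2/v_0^2}$, then $\langle1/v\rangle=\sqrt{2/\pi}/v_0$. We use $v_0=220$~km/s.

\section{Thermal Freezeout}
\label{sec:freezeout}

\subsection{The line cross-section}

The relic abundance is set by $\chi\bar\chi\to\phi\phi$, which proceeds in the $p$-wave with $\sigma v=3\pi\ac^2v^2/8\mx^2$~\cite{AWZ}. Capture is of higher order in $\ac$ and can be neglected at freezeout. The same annihilation continues in the halo, but its products are invisible.

Let the dark sector have temperature $T'=\xi T$ at freezeout~\cite{Feng}. The thermal average is $\sigma_1T'/\mx$, with $\sigma_1=9\pi\ac^2/4\mx^2$. Integrating the Boltzmann equation from $x_f=\mx/T'_f$ in the usual way~\cite{KT}, and counting both particles and antiparticles, gives
\beq
\Omega_\chi h^2=\frac{4.15\times10^9}{\rm GeV}\,\frac{\xi\,x_f^2}{\sqrt{g_*}\,M_{pl}\,\sigma_1}\,,\qquad
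x_f=\ln\frac{0.152\,\xi^2M_{pl}\,\mx\sigma_1}{\sqrt{g_*}\,x_f^{3/2}}\,.
\eeq
Setting $\Omega_\chi h^2=0.12$ determines the coupling:
\beq
\ac=2.0\times10^{-5}\,\frac{x_f\sqrt\xi}{g_*^{1/4}}\,\frac{\mx}{\rm GeV}\,,\qquad
x_f=\ln\left[5.3\times10^9\,\frac{\xi^3\sqrt{x_f}}{g_*}\,\frac{\mx}{\rm GeV}\right].
\label{eq:alpha}
\eeq
Inserting this in Eq.~(\ref{eq:line}), we obtain our main prediction,
\beq
\langle\sigma v\rangle_{\gamma\gamma}\approx1.7\times10^{-27}\,\frac{\rm cm^3}{\rm s}\;
\xi^{5/2}\Big(\frac{\mx}{130\,\rm GeV}\Big)^3\Big(\frac{x_f}{24.4}\Big)^5
\Big(\frac{85}{g_*}\Big)^{5/4}\frac{F}{0.63}\,\frac{{\rm Br}_\gamma}{0.83}\,.
\label{eq:prediction}
\eeq
We have omitted Sommerfeld and relativistic corrections at freezeout, each of which we estimate at 15--20\% in $\ac^2$. Allowing also for the halo velocity distribution, the normalization should be trusted to about a factor of two.

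\begin{table}[t]
\centering
\begin{tabular}{lcc}
\hline
 & A & B\\
\hline
$\mx$ & 130 GeV & 1 TeV\\
$\xi$ & 1 & 0.05\\
$m_\phi$ & 8 MeV & 80 MeV\\
$\Lambda$ & $10^7$ GeV & $3\times10^9$ GeV\\
\hline
$g_*,\ x_f$ & $85,\ 24.4$ & $107,\ 17.0$\\
$\ac$ & 0.021 & 0.024\\
$E_B$ & 14 MeV & 140 MeV\\
$F,\ {\rm Br}_\gamma$ & $0.63,\ 0.83$ & $0.63,\ 0.77$\\
$\Upsilon$ lifetime & 10 s & $2\times10^6$ s\\
$d_\chi$ & $1.5\times10^{-25}\,e\,$cm & $1.2\times10^{-29}\,e\,$cm\\
$\langle\sigma v\rangle_{\gamma\gamma}$ & $1.7\times10^{-27}\,\cms$ & $5\times10^{-29}\,\cms$\\
\hline
\end{tabular}
\caption{Two reference points. The first four rows are inputs. The others follow from Eqs.~(\ref{eq:width}), (\ref{eq:br}), (\ref{eq:line}) and (\ref{eq:alpha}).}
\label{tab:points}
\end{table}

Table~\ref{tab:points} gives two reference points. Point A addresses the problem posed in Ref.~\cite{BS}. Its line falls between the two best-fit values for the 2012 excess, although no coupling was chosen to achieve this. The charged particles have masses of order 500~TeV, and capture exceeds the direct rate of Eq.~(\ref{eq:direct}) by a factor of about $10^{14}$. Like any model that reproduces that excess, point A is now excluded for the same halo profiles~\cite{Fermi15,Foster}.

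Point B shows the same mechanism at a rate relevant for future searches. The ten-year H.E.S.S. limit at 1~TeV is $4\times10^{-28}\,\cms$ for an Einasto profile~\cite{HESS18}. Point B lies a factor of eight lower, which leaves room for the gain from the larger data set of Ref.~\cite{HESS26}.

The same limit can be read as a constraint on the dark sector. At $\mx=1$~TeV and $F=0.63$, Eq.~(\ref{eq:line}) requires $\ac\lesssim0.036$, corresponding to $\xi\lesssim0.1$. This constraint applies to dipole moments as small as that of point B, some six orders of magnitude below the reach of Ref.~\cite{PandaX}. A precise limit would require a line-of-sight integral that includes the $1/v$ dependence.

\subsection{Other constraints}

We finish with estimates of the remaining cosmological and astrophysical constraints.

The operator in Eq.~(\ref{eq:dipole}) exchanges energy between the sectors at a rate of order $T^5/\Lambda^4$. The ratio $\xi$ is thus an initial condition if the reheating temperature is well below $(\Lambda^4/M_{pl})^{1/3}$. If the sectors equilibrate instead, entropy conservation gives $\xi\approx1.3$ for the mass of point A, which roughly doubles its line. At point B the SM bath is still hot enough at freezeout to produce $\chi\bar\chi$, with $\sigma\leq\alpha_Yw^2/6\Lambda^4$ for each fermion of unit hypercharge. This adds a yield of about $5\times10^{-7}w^2M_{pl}T_f/\Lambda^4$, roughly $10^{-3}$ of the relic abundance.

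For $f\sim10$~TeV, $\phi$ remains in equilibrium with $a$ as it becomes nonrelativistic. The dark entropy then ends up in $a$, giving
\beq
\Delta N_{\rm eff}=\frac47\left(\frac{2\times10.75\,\xi^3}{g_*}\right)^{4/3}.
\eeq
This is $0.09$ at point A and negligible at point B, consistent with Planck~\cite{Planck}.

Some $\Upsilon$ also form in the early universe, once $T'\ll E_B$ and ionization stops. The DM decouples kinetically near $T'\sim m_\phi/10$, as the scalars disappear. At that time Eq.~(\ref{eq:halo}), with $\langle1/v\rangle=\sqrt{\mx/\pi T'}$, converts about $3\times10^{-6}$ of the DM per Hubble time at both points. This fraction stays roughly constant, because $n_\chi/H$ and $v$ redshift in the same way. It drops when the enhancement saturates at $v\sim m_\phi/\mx$, four or five e-folds later. The total converted fraction is therefore of order $10^{-5}$, and the visible energy released per unit entropy is a few times $10^{-15}$~GeV. The strongest nucleosynthesis limits are of order $10^{-14}$~GeV~\cite{Kawasaki}. Even if we restrict the lifetime to below $10^7$~s, the rate of point A is unchanged over the range $3\times10^6\lesssim\Lambda/{\rm GeV}\lesssim3\times10^8$.

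At recombination only the monopole term of Eq.~(\ref{eq:capture}) survives. In the Hulth\'en approximation, $S_0$ saturates at $\pi^2y/\sin^2(\pi\sqrt y)$, with $y=\ac\mx/(1.68\,m_\phi)$~\cite{OP}. Half of the energy in $\Upsilon$ decay is visible, and photons deposit it with an efficiency of about $0.4$~\cite{Slatyer}. Including the factors $3/4$ for spin and $1/2$ for Dirac DM, we find
\beq
p_{\rm ann}\approx\frac{0.075\,\sigma v}{\mx}\approx\frac{1}{\sin^2(\pi\sqrt y)}\times
\begin{cases}7\times10^{-29}&\text{(A)}\\ 2\times10^{-31}&\text{(B)}\end{cases}
\quad{\rm cm^3\,s^{-1}\,GeV^{-1}}\,.
\eeq
The Planck limit is $3.2\times10^{-28}$ in the same units~\cite{Planck}. It removes about a third of the scalar masses near point A, namely those close to a zero-energy resonance, and very few near point B.

Finally, scalar exchange causes DM self-scattering. The classical transfer cross-section is $\sigma_T\approx(8\pi/m_\phi^2)\,z^2/(1+1.5z^{1.65})$ for $0.1\lesssim z\lesssim10^3$, where $z=2\ac m_\phi/\mx v^2$~\cite{SIDM}. At point A this gives $\sigma_T/\mx\approx0.8\,{\rm cm^2/g}$ at 200~km/s and $0.03\,{\rm cm^2/g}$ at 1000~km/s. These values are typical of self-interacting DM models. At point B the effect is negligible.

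\section{Discussion and Conclusions}
\label{sec:conclusion}

We have shown that thermal DM can produce a bright gamma line without a continuum, with no near-degenerate elementary state and no charged particles at the TeV scale. Binding supplies a state close to $2\mx$, and charge conjugation stops it from decaying within the dark sector. Parity and the Bianchi identity then remove its decays into SM particles alone. Compared with the models of Ref.~\cite{BS}, the percent-level mass relation is replaced by the inequality $m_\phi<E_B$. The line rate also becomes a prediction, fixed mainly by the DM mass and the temperature ratio.

The model has two limitations. First, freezeout proceeds into invisible scalars. Photons dominate the visible signal, but unlike in Ref.~\cite{BS} they do not dominate the total annihilation rate. Second, nothing in Eq.~(\ref{eq:lag}) protects the scalar potential. At point A, $m_\phi^2$ is about $10^{-6}$ of the correction from the $\chi$ loop. The cubic coupling must also be small, and heavy thresholds add to the problem. This hierarchy is shared by other models with a light scalar mediator, and we have not solved it. Our result is that the mass coincidence and the light charged particles are unnecessary; we do not claim a smaller overall tuning.

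The mechanism has distinctive signatures. It gives a single line, with no partner from a $\gamma Z$ final state. The flux scales as $1/v$ down to $v\sim m_\phi/\mx$, so dwarf galaxies are brighter relative to the Galactic Center, and clusters fainter, than for ordinary $s$-wave annihilation. No accompanying signal need appear at colliders or in direct detection. It would be interesting to embed the model in a theory that keeps the scalar light while preserving the selection rules of section~\ref{sec:decay}.

\end{document}
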